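\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Complete mixing in momentum space and the phase space signature of the Anderson transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Husimi function of the eigenstates of the Anderson model at fixed disorder and large system size $L$. We prove that, in every dimension and at every disorder strength, with high probability each eigenstate away from the spectral edges fills momentum space up to a logarithmic factor, both globally and locally. Its Wehrl entropy therefore equals the entropy of its coarse-grained density to within $4\ln\ln L+O(1)$, in the metal, in the insulator, and at the critical point. This converts properties of the infinite lattice into phase space signatures of individual eigenstates. Localized states have Wehrl entropy $(d/2)\ln L$ to leading order, whereas diffusion in three dimensions forces at least $(11/6)\ln L$. For R\'enyi entropies of small index, absolutely continuous spectrum alone produces such a gap. Both hypotheses on the metal are the main results of recent preprints.
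\end{abstract}
\maketitle

\section{Introduction}

A phase space density shows both where a particle is and how it moves. It is therefore a natural tool for following the eigenstates of a disordered system from plane waves to localized states. For the Anderson model, this approach began with a study of the Wehrl entropy \cite{wehrl,weinm}.

Wobst, Ingold, H\"anggi, and Weinmann \cite{wobst} computed the inverse participation ratio (IPR) $P$ of the Husimi function in dimensions $d\le3$. From three-dimensional systems of size $L\le24$ they inferred that $L^{d/2}P$ develops a step at the Anderson transition. On perturbative grounds, they attributed the small values in the metal to the coupling of distant momenta. Varga and Pipek \cite{varga} found that such phase space quantities are well approximated by smeared position and momentum distributions. These works do not control the limit $L\to\infty$ at fixed disorder strength $W$ outside the localized regime.

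Much has since been learned about the real space structure of the metal. A preprint by OpenAI \cite{oai3} obtains absolutely continuous spectrum at fixed weak disorder for $d\ge3$. Building on it, Gao \cite{gao} proposes a proof of diffusion in $d=3$. Both results concern the infinite lattice. For eigenstates of a finite system, Yang and Yin \cite{yang} prove complete delocalization in $d\ge3$, provided that the disorder vanishes with the system size, $L^{-1/2+\epsilon}\le W\le L^{-\epsilon}$.

Real space information alone cannot produce a phase space signature. A plane wave is perfectly extended, yet it has the same value of $P$ as a state on a single site. One must also show that the eigenstates are spread in momentum space. The rigorous results known to us go the other way: at weak disorder they confine the eigenstates to a neighborhood of the Fermi surface \cite{ssw,bdh}.

In this work we prove the missing statement for all $d$ and all $W>0$, with no assumption on the phase of the system. It determines the Wehrl entropy of every eigenstate inside the band from real space data. We then show that the metallic properties of Refs.~\onlinecite{oai3,gao} make the occupied phase space volume larger than in the insulator by a power of $L$. The signature is established for the Wehrl entropy, and for the IPR after removal of a vanishing fraction of the Husimi weight. For the full IPR in the metal we obtain only a sufficient criterion.

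Sec.~\ref{sec:def} defines the phase space quantities, and Sec.~\ref{sec:model} the model and its regimes. The results are stated in Sec.~\ref{sec:res}. The mixing in momentum space is proved in Sec.~\ref{sec:mix}. The dependence on system size in the insulator and in the metal is derived in Sec.~\ref{sec:size}, and Sec.~\ref{sec:concl} contains our conclusions.

\section{Characterization of states}
\label{sec:def}

Consider a periodic lattice with $N=L^d$ sites. We write $\hat\varphi(k)=\sum_y e^{-ik\cdot y}\varphi(y)$, so that $|\hat\varphi(k)|^2$ has mean one over the $N$ momenta when $\|\varphi\|=1$. The cube of radius $\ell$ around $x$ is $B_\ell(x)$, and $1_B$ is the projection onto the sites of $B$.

Let $g(y)\propto\exp(-|y|^2/4\sigma^2)$, where $|y|$ is the periodic distance and $\|g\|=1$. As in Ref.~\onlinecite{wobst}, we take $\sigma=\sqrt{L/4\pi}$. The Husimi function of a normalized state $\psi$ and its momentum average are
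\begin{equation}
\rho(x,k)=\Big|\sum_y g(y-x)e^{-ik\cdot y}\psi(y)\Big|^2,\qquad
r(x)=\frac1N\sum_k\rho(x,k)=\sum_y g(y-x)^2|\psi(y)|^2 .
\end{equation}
Thus $r$ is the real space density, coarse-grained on the scale $\sigma$. We have $\rho\le1$, and $\rho/N$ is a probability distribution on phase space. We call it the Husimi weight and denote its averages by $\langle\cdot\rangle_\rho$.

The phase space IPR, the R\'enyi entropies, and the Wehrl entropy are
\begin{equation}
P=\langle\rho\rangle_\rho,\qquad
S_q=\frac{\ln\langle\rho^{q-1}\rangle_\rho}{1-q},\qquad
S_1=-\langle\ln\rho\rangle_\rho .
\end{equation}
While $P=e^{-S_2}$ is the arithmetic mean of $\rho$, the typical IPR $P_{\rm typ}=e^{-S_1}$ is its geometric mean. The corresponding quantities for the coarse-grained density are $P^r=\sum_x r^2$, $S^r_q=(1-q)^{-1}\ln\sum_x r^q$, and $S_1^r=-\sum_x r\ln r$.

\section{The Anderson model}
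\label{sec:model}

The Hamiltonian is
\begin{equation}
H=H_0+V,\qquad (H\psi)(x)=-\sum_{|y-x|=1}\psi(y)+v_x\psi(x),
\end{equation}
with independent $v_x$, uniformly distributed on $[-W/2,W/2]$. The same operator on $\mathbb Z^d$ is denoted by $H_\infty$.

Throughout, $W>0$ is fixed and $J$ is a compact interval inside the open band $(-2d-W/2,\,2d+W/2)$. Positive constants $c,C$ may depend on $d$, $W$, and $J$, but not on $L$, which is taken sufficiently large. The disorder average is $\E$. The averages over $v_x$ alone and over the potential in $B$ alone are $\E_x$ and $\E_B$.

The following three properties describe the regimes of the model. They are used only in Theorem~\ref{thm:step}.

\begin{itemize}
\item[(L)] \emph{Localization.} The eigenstates with energies $E_\psi\in J$ obey $\E\sum_\psi|\psi(x)\psi(y)|\le Ce^{-c|x-y|}$, uniformly in $L$.

\item[(AC)] \emph{Absolutely continuous spectrum.} The spectrum of $H_\infty$ is almost surely purely absolutely continuous in an open interval $I\supset J$.

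\item[(D)] \emph{Diffusion.} There are an open interval $I\supset J$ and a continuous function $D>0$ on $I$ with the following property. For real $F\in C_c^\infty(I)$, let $\phi_t=e^{-itH_\infty}F(H_\infty)\delta_0$. As $t\to\infty$, the distribution of $x/\sqrt t$ with weights $\E|\phi_t(x)|^2$ converges weakly, together with its second moment, to $\int F(E)^2\mathcal N_{D(E)}\,d\nu(E)$. Here $\nu$ is the density of states measure and $\mathcal N_D$ is the centered Gaussian of variance $2D$ in each direction.
\end{itemize}

Property (L) is the standard consequence of exponentially decaying fractional moments of the Green function. Such decay is known for $d=1$, and at strong disorder for every $d$ \cite{am,aw}. It has recently been reported for all $W$ in $d=2$ \cite{oai2} (see the account in Ref.~\onlinecite{yang}).

The main theorem of Ref.~\onlinecite{oai3} asserts (AC) for each $d\ge3$ and each sufficiently small $W>0$, on a fixed interval $I$ slightly above $-2d$. Theorem~1 of Ref.~\onlinecite{gao}, averaged over the disorder, asserts (D) for $d=3$ and small $W$ on the same interval. We have not checked these preprints, and Ref.~\onlinecite{gao} states that its proof awaits independent verification. We therefore keep (AC) and (D) as explicit hypotheses.

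\section{Phase space entropies for the Anderson model}
\label{sec:res}

Our basic result is an uncertainty relation. A state of well-defined energy cannot have much weight on a small set of momenta, however that set is chosen.

\begin{theorem}\label{thm:unc}
Let $d\ge1$ and $W>0$. With probability at least $1-e^{-c\ln^2L}$, all normalized vectors $\varphi$, all $E\in J$, and all $K\ge1$ satisfy
\begin{equation}
\frac1N\sum_{k:\,|\hat\varphi(k)|^2>K}|\hat\varphi(k)|^2
\le C\left(\frac{\ln^4L}{K}+\|(H-E)\varphi\|\right)^{c}.
\label{eq:unc}
\end{equation}
\end{theorem}

An eigenstate seen through a Gaussian window still has a well-defined energy. The relation therefore applies at each position separately.

\begin{theorem}\label{thm:ent}
There is $\alpha=\alpha(d,W,J)>0$ such that, on the event of Theorem~\ref{thm:unc}, every eigenstate with energy in $J$ has the following properties. The set $\{\rho(x,k)>Kr(x)\}$ has Husimi weight at most $C(\ln^4L/K)^{2\alpha}$. For every fixed $0<q\le1+\alpha$,
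\begin{equation}
0\le S_q^r-S_q\le4\ln\ln L+C ,
\label{eq:ent}
\end{equation}
and the R\'enyi entropy of the momentum distribution $|\hat\psi|^2/N$ is at least $d\ln L-4\ln\ln L-C$. Moreover,
\begin{equation}
P^r\le P\le L^{d/2-c}P^r .
\label{eq:ipr}
\end{equation}
\end{theorem}

Disorder is essential here. A plane wave has $S^r_q-S_q=(d/2)\ln L+O(1)$ and $P\simeq L^{d/2}P^r$.

Theorem~\ref{thm:ent} also covers the critical point, where it rules out multifractality in momentum space for $q\le1+\alpha$. If the critical states have real space dimensions $D_q$ \cite{evers}, in the sense that $S_q^r\simeq d\ln\sigma+D_q\ln(L/\sigma)$, then Eq.~(\ref{eq:ent}) gives $S_q\simeq\frac12(d+D_q)\ln L$ in this range of $q$.

To state the signature of the transition, we say that \emph{almost all} eigenstates have a property if the expected number of exceptions with energy in $J$ is $o(N)$.

\begin{theorem}\label{thm:step}
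\begin{itemize}
\item[(a)] Assume (L). With probability tending to one, every eigenstate with energy in $J$ satisfies, for each fixed $q>0$,
\begin{equation}
S_q=\frac d2\ln L+O(\ln\ln L),\qquad L^{d/2}P\ge1-o(1).
\end{equation}
\item[(b)] Assume (AC). For fixed $0<q<1/(8d)$, almost all eigenstates satisfy
\begin{equation}
S_q\ge\left[\frac d2+\frac{1-8dq}{2(1-q)}\right]\ln L-O(\ln\ln L).
\label{eq:ac}
\end{equation}
\item[(c)] Assume (D) and $d=3$. For almost all eigenstates, $\rho\le L^{-11/6+o(1)}$ outside a set of Husimi weight $o(1)$. Consequently,
\begin{equation}
S_q\ge\Big[\frac{11}{6}-o(1)\Big]\ln L\quad(0<q\le1),\qquad
L^{3/2}P_{\rm typ}\le L^{-1/3+o(1)} .
\label{eq:metal}
\end{equation}
\end{itemize}
\end{theorem}

In case (c), the rescaled IPR $L^{3/2}P$ of Ref.~\onlinecite{wobst} is at most $L^{-1/3+o(1)}$ once the exceptional set is left out of the sum. In case (a) it stays above a positive constant even if half of the Husimi weight is left out, as shown in Sec.~\ref{sec:loc}. Without any such omission, Eq.~(\ref{eq:ipr}) gives $L^{d/2}P\to0$ whenever $P^r\le L^{-d+c/2}$, with $c$ as in that equation.

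\section{Mixing in momentum space}
\label{sec:mix}

The proof of Theorem~\ref{thm:unc} has two parts. We first show that a state chosen independently of the disorder has little weight in any narrow energy window. We then show that the states built from few momenta form a family too small for any member to adapt to the disorder.

\subsection{Spectral weight of a fixed state}

\begin{lemma}\label{lem:fixed}
There is $a>0$ such that for all $E\in J$, all $\eta>0$, and every nonrandom normalized $f$,
\begin{equation}
m(\eta):=\E\Big\langle f,\frac{\eta^2}{(H-E)^2+\eta^2}f\Big\rangle\le C\eta^a .
\end{equation}
\end{lemma}

For $f=\delta_x$ this follows from Wegner's estimate \cite{wegner}. The point is the uniformity in $f$ and $L$, which includes plane waves.

Put $z=E+i\eta$, $G=(H-z)^{-1}$, and $u=\eta Gf$, so that $m=\E\|u\|^2$. We have $G_{xx}=1/(v_x-\Sigma_x)$, where $\Sigma_x$ does not depend on $v_x$ and $\im\Sigma_x>0$. Define
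\begin{equation}
\omega_x=\int_{-W/2}^{W/2}\im G_{xx}\,dv_x\in(0,\pi),\qquad
\Gamma=\sum_x\E\,\omega_x|u(x)|^2 .
\end{equation}
Geometrically, $\omega_x$ is the angle under which the interval $[-W/2,W/2]$ is seen from $\Sigma_x$. The quantity $\Gamma$ has the form of a golden rule scattering rate. We will show that $\Gamma$ is at least of order $m$, and that this forces $m$ to decrease when $\eta$ is lowered.

\subsubsection{Local density of states}

There are $R\ge2$ and $\eta_0,c_1>0$ such that, for $B=B_R(y)$, $\eta\le\eta_0$, and any potential outside $B$,
\begin{equation}
\E_B\,\omega_y\ge c_1 .
\label{eq:ldos}
\end{equation}
As in the known lower bounds on the density of states \cite{wegner,hm}, we shift the potential in the whole cube.

Write $E=E'+\bar v$, with $E'$ in a fixed compact subset of $(-2d,2d)$ and $|\bar v|\le W/2-2s_0$ for a fixed $s_0>0$. In $B$, take $v_x=\bar v+\xi_x+s$ with $|\xi_x|\le b\le s_0$, and let $\Phi(s)=G_{yy}$. This rational function is analytic with positive imaginary part for $\im s\le0$, and $\Phi(s)=1/s+O(s^{-2})$. Hence $\int\im\Phi\,ds=\pi$, and Poisson's formula gives, for $\gamma>0$,
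\begin{equation}
\im\Phi(-i\gamma)\le\frac1{\pi\gamma}\int_{-s_0}^{s_0}\im\Phi(s)\,ds+\frac{\gamma}{s_0^2}.
\label{eq:poisson}
\end{equation}

At $s=-i\gamma$, the vector $\phi=G\delta_y$ obeys $\gamma\|1_B\phi\|^2\le\im\phi(y)$, so that $\|1_B\phi\|\le1/\gamma$. Let $\chi(x)=(1-|x-y|_\infty/R)_+$. On $\mathbb Z^d$, the vector $(H_0-E'-i\gamma)\chi\phi$ then differs from $\delta_y$ by at most $(2d/R+b+\eta)/\gamma$ in norm. Thus $\Phi(-i\gamma)$ differs from the free Green function $G^0_{00}(E'+i\gamma)$ by at most $(2d/R+b+\eta)/\gamma^2$.

The free density of states is bounded below on compact subsets of its open band, so $\im G^0_{00}\ge c_0>0$ for $\gamma\le1$. Choose $\gamma\le\min(1,c_0s_0^2/4)$, and then $R$, $b$, and $\eta_0$ so that the above difference is at most $c_0/4$. The integral in (\ref{eq:poisson}) is then at least $\pi\gamma c_0/2$. Integration over the $\xi_x$ proves (\ref{eq:ldos}).

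\subsubsection{Lower bound on the scattering rate}

Fix the potential outside $B=B_R(y)$ and put $U=\|1_Bu\|$. We claim that
\begin{equation}
\E_B|u(y)|^2\le\frac{\E_BU^2}{2|B|}+C\sum_{x\in B}\E_B\,\omega_x|u(x)|^2+C\eta^2\|1_Bf\|^2 .
\label{eq:local}
\end{equation}
Averaging over the remaining potential and summing over $y$ turns the first term on the right into $m/2$. Hence (\ref{eq:local}) implies
\begin{equation}
m\le C\Gamma+C\eta^2\qquad(\eta\le\eta_0).
\label{eq:lower}
\end{equation}

We first treat typical potentials in $B$. By Cramer's rule, $u(y)=p_1/p_2$, where $p_1$ and $p_2$ are affine in each $v_x$. Let $\tau=\max|p_1|/\max|p_2|$, with the maxima taken over the potential in $B$. For an affine function $p$ of one variable and any $v^0\in[-W/2,W/2]$, the event $|p(v_x)|<\epsilon|p(v^0)|$ has probability at most $4\epsilon$. Start from a maximizer of $|p_i|$ and replace its coordinates by random ones, one at a time. This gives
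\begin{equation}
\Prob_B\big(\epsilon^{|B|}\tau\le|u(y)|\le\epsilon^{-|B|}\tau\big)\ge1-8|B|\epsilon .
\label{eq:remez}
\end{equation}
The lower bound in (\ref{eq:remez}), combined with (\ref{eq:ldos}) and $\omega_y\le\pi$, yields $\tau^2\le C\,\E_B\,\omega_y|u(y)|^2$. By the upper bound, for each $\beta>0$ there is then an event $\mathcal F$ with $\Prob_B(\mathcal F)\le\beta$ outside which
\begin{equation}
|u(y)|^2\le C_\beta\,\E_B\,\omega_y|u(y)|^2 .
\label{eq:typical}
\end{equation}

The event $\mathcal F$ contains the resonances, for which we need a pointwise bound. Let $\Theta=\eta^2f^{\mathsf T}Gf$, and let a prime refer to a second potential in $B$. Since $G$ is symmetric, the resolvent identity gives
\begin{equation}
\Theta-\Theta'=\sum_{x\in B}(v_x'-v_x)\,u(x)u'(x).
\end{equation}
Let $U_*$ be the minimum of $U$ over the potential in $B$, and let $\Theta_*$ be the value of $\Theta$ at a minimizer. Then $|\Theta-\Theta_*|\le WU_*U$. If the two potentials differ only at $x$, it follows that
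\begin{equation}
|v_x-v_x'|\,|u(x)u'(x)|\le WU_*(U+U').
\end{equation}
In this case we also have $u(x)=u'(x)[1+(v_x'-v_x)G_{xx}]$. We eliminate $u'(x)$ and average over $v_x'$. The mean of $|v_x-v'_x|$ is at least $W/4$, so
\begin{equation}
|u(x)|^2\le4U_*(U+\E_xU)(1+W|G_{xx}|).
\label{eq:point}
\end{equation}

Let $h_x=W/2-|v_x|$ be the distance of $v_x$ from the edge of its distribution. If $|v_x-\Sigma_x|\le h_x$, Thales' theorem gives $\omega_x\ge\pi/2$. Therefore
\begin{equation}
\omega_x<\pi/2\quad\Longrightarrow\quad|G_{xx}|\le1/h_x .
\label{eq:thales}
\end{equation}

The singularity $1/h_x$ is not square integrable, but we can choose among three sites. Suppose that $|u(y)|>2\eta\|1_Bf\|$, since the opposite case is covered by the last term of (\ref{eq:local}). The equation $(H-z)u=\eta f$ at the site $y+e_1$ provides a site $x\in B$ with $x_1>y_1$ and $|u(x)|\ge c|u(y)|$. The equation at $y-e_1$ provides one with $x_1<y_1$. Together with $y$ these are three distinct sites.

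If one of them has $\omega_x\ge\pi/2$, then $|u(y)|^2\le C\omega_x|u(x)|^2$, which is covered by the second term of (\ref{eq:local}). Otherwise, (\ref{eq:point}) and (\ref{eq:thales}) give
\begin{equation}
|u(y)|^2\le\frac{CU_*}{h}\Big(U+\sum_{x\in B}\E_xU\Big),
\end{equation}
where $h$ is the third smallest of the $h_x$, $x\in B$. Since $\Prob_B(h\le t)\le Ct^3$, we have $\E_B(h^{-2}1_{\mathcal F})\le C\beta^{1/3}$. By the Cauchy--Schwarz inequality and $U_*^2\le\E_BU^2$, this last case contributes at most $C\beta^{1/6}\E_BU^2$ on $\mathcal F$, with $C$ independent of $\beta$. Choosing $\beta$ small and adding (\ref{eq:typical}) proves (\ref{eq:local}).

\subsubsection{Upper bound on the scattering rate}

We now use a commutator on the space of disorder realizations. Commutator methods on this space were applied at weak coupling by Duerinckx and Shirley \cite{ds}.

For vectors $\phi,\zeta$ that depend smoothly on the potential, let $\|\phi\|_{\E}^2=\E\|\phi\|^2$ and
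\begin{equation}
\mathcal D(\phi,\zeta)=\frac1W\sum_x\E\iint_{[-W/2,W/2]^2}
\frac{\langle\phi_v-\phi_{v'},\zeta_v-\zeta_{v'}\rangle}{(v-v')^2}\,dv\,dv' .
\end{equation}
The subscript gives the value of $v_x$. The identities $u_v-u_{v'}=(v'-v)u_v(x)G_{v'}\delta_x$ and $\eta\|G\delta_x\|^2=\im G_{xx}$ show that
\begin{equation}
\Gamma=\eta\,\mathcal D(u,u).
\end{equation}

In the difference $\mathcal D(H\phi,\zeta)-\mathcal D(\phi,H\zeta)$, the part of $H$ that does not depend on $v_x$ cancels from the term with index $x$. What remains is a principal value integral,
\begin{equation}
\mathcal D(H\phi,\zeta)-\mathcal D(\phi,H\zeta)
=\frac2W\sum_x\E\ \mathrm{p.v.}\!\iint\frac{\overline{\phi_{v'}(x)}\,\zeta_v(x)}{v-v'}\,dv\,dv' .
\end{equation}
The kernel $1/(v-v')$ has norm $\pi$ on $L^2(\mathbb R)$, so the right-hand side is at most $2\pi\|\phi\|_\E\|\zeta\|_\E$ in modulus.

The vector $(H-z)u=\eta f$ is not random, and hence $\mathcal D((H-z)u,\cdot)=0$. Taking $\phi=u$ and replacing $\zeta$ by $G^*\zeta$, we obtain
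\begin{equation}
|\mathcal D(u,\zeta)|\le\frac{2\pi}{\eta}\sqrt{m(\eta)}\,\|\zeta\|_\E .
\label{eq:bern}
\end{equation}

Let $\tilde u$ and $\tilde m$ be defined with $\kappa\eta$ in place of $\eta$, where $\kappa>1$. The spectral theorem gives
\begin{equation}
\|u-\tilde u\|^2=\frac{\kappa-1}{\kappa+1}\big(\|\tilde u\|^2-\|u\|^2\big).
\end{equation}
We split $\mathcal D(u,u)=\mathcal D(u,u-\tilde u)+\overline{\mathcal D(\tilde u,u)}$ and apply (\ref{eq:bern}) at $\eta$ and at $\kappa\eta$. The result is
\begin{equation}
\Gamma\le2\pi\sqrt m\,\Big(\sqrt{\tilde m-m}+\frac{\sqrt{\tilde m}}{\kappa}\Big).
\end{equation}

Together with (\ref{eq:lower}), this gives $m\le C_1(\tilde m-m+\tilde m/\kappa^2+\eta^2)$, with $C_1\ge2$ independent of $\kappa$. For $\kappa^2=2C_1$ we find
\begin{equation}
m(\eta)\le\frac{C_1+1/2}{C_1+1}\,m(\kappa\eta)+\eta^2\qquad(\eta\le\eta_0).
\end{equation}
Since $m\le1$, iteration proves Lemma~\ref{lem:fixed}.

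\subsection{States built from few momenta}

For an integer $n\ge1$ and $E_0=4d+W$, consider the energy filter
\begin{equation}
\Pi=\big[1-(H-E)^2/E_0^2\big]^n,\qquad 0\le\Pi\le1 .
\end{equation}
For $0\le t\le1$ one has $(1-t)^n\le(1+nt)^{-1}$ and $1-(1-t)^n\le\sqrt{nt}$. With Lemma~\ref{lem:fixed}, these inequalities give
\begin{equation}
\|\E\Pi\|\le Cn^{-a/2},\qquad\|(1-\Pi)\varphi\|\le C\sqrt n\,\|(H-E)\varphi\| .
\label{eq:filter}
\end{equation}

Let $\mathcal A_K$ be the set of vectors $f$ with $\|f\|\le1$ and $N^{-1}\sum_k|\hat f(k)|\le K^{-1/2}$. Put $X(f,f')=\operatorname{Re}\langle f,(\Pi-\E\Pi)f'\rangle$. We claim that, with probability at least $1-e^{-\ln^2L}$,
\begin{equation}
\sup_{f\in\mathcal A_K}|X(f,f)|\le Cn^dK^{-1/2}\ln^2L .
\label{eq:rip}
\end{equation}
The proof adapts the chaining argument of Rudelson and Vershynin \cite{rv} for random Fourier measurements, including their use of Maurey's sampling method.

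Changing one $v_y$ changes $\Pi$ by an operator of norm at most one, supported in $B_{2n}(y)$. The bounded differences inequality \cite{mcd} therefore gives, for nonrandom $f$ and $f'$,
\begin{equation}
\Prob\big(|X(f,f')|>t\,(4n+1)^d\|f\|\,\|f'\|_\infty\big)\le2e^{-2t^2}.
\label{eq:mcd}
\end{equation}

Every $f\in\mathcal A_K$ is a convex combination of the $4N$ waves $2K^{-1/2}i^le^{ik\cdot y}$, $l=0,\dots,3$. Draw $\lceil C4^j\ln L\rceil$ of them independently with these weights. By Hoeffding's inequality and a union bound over $y$, their mean is, with positive probability, within $2^{-j-1}K^{-1/2}$ of $f$ in the maximum norm. Hence there are nonrandom sets $\mathcal M_j\subset\mathcal A_K$ with
\begin{equation}
\ln|\mathcal M_j|\le C4^j\ln^2L
\end{equation}
such that each $f\in\mathcal A_K$ has an approximant $f_j\in\mathcal M_j$ with $\|f-f_j\|_\infty\le2^{-j}K^{-1/2}$. We may take $\mathcal M_0=\{0\}$.

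Now use $X(f_{j+1},f_{j+1})-X(f_j,f_j)=X(f_{j+1}+f_j,f_{j+1}-f_j)$. Apply (\ref{eq:mcd}) with $t=C2^j\ln L$ to all possible pairs $(f_j,f_{j+1})$ with $j<\lceil\log_2N\rceil$. With the stated probability, every increment is at most $Cn^dK^{-1/2}\ln L$. The last approximant is within $K^{-1/2}$ of $f$ in the Euclidean norm, which leaves an error of at most $2K^{-1/2}$. Summing over $j$ proves (\ref{eq:rip}).

To prove Theorem~\ref{thm:unc}, impose (\ref{eq:rip}) for all integers $K\le N$ and $n\le L$, and for all energies on a grid of spacing $1/L$ in $J$. These are polynomially many events. It suffices to treat integer $K\le N$, because $|\hat\varphi|^2\le N$.

Let $w>0$ be the left-hand side of (\ref{eq:unc}), and let $f$ be the normalized projection of $\varphi$ onto the momenta with $|\hat\varphi|^2>K$. Then $f\in\mathcal A_K$, and
\begin{equation}
\sqrt w=\langle f,\varphi\rangle\le\langle f,\Pi f\rangle^{1/2}+\|(1-\Pi)\varphi\| .
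\end{equation}
Center $\Pi$ at the grid point nearest to $E$ and put $\delta=\|(H-E)\varphi\|$. Eqs.~(\ref{eq:filter}) and (\ref{eq:rip}) give
\begin{equation}
w\le C\big[n^{-a/2}+n^dK^{-1/2}\ln^2L+n(\delta+1/L)^2\big].
\end{equation}
Let $s=\ln^4L/K+\delta$, so that $s\ge L^{-d}$. If $s\ge1$ there is nothing to prove. Otherwise, the choice $n=\lceil s^{-1/(4d)}\rceil$ bounds each term by $Cs^c$, which proves Theorem~\ref{thm:unc}.

\subsection{Consequences for the Husimi function}

We call a quantity negligible if it is smaller than every power of $1/L$. Positions with $r(x)<\exp(-\ln^{3/2}L)$ contribute negligibly to all sums below, and we discard them. For the other positions let $\varphi_x(y)=g(y-x)\psi(y)/\sqrt{r(x)}$. This vector is normalized, and
\begin{equation}
\rho(x,k)=r(x)\,|\hat\varphi_x(k)|^2 .
\end{equation}

Within the distance $\sigma\ln L$ of its center, $g$ changes between neighboring sites by a relative amount of at most $C\ln L/\sigma$. Beyond that distance, $g/\sqrt{r(x)}$ is negligible. Since $H\psi=E_\psi\psi$, only the commutator of $H_0$ with $g$ contributes to $(H-E_\psi)\varphi_x$, and so $\|(H-E_\psi)\varphi_x\|\le L^{-1/3}$. For $K\le N$ this is at most $K^{-1/(3d)}$. Theorem~\ref{thm:unc} therefore gives, for some $\alpha\in(0,1)$ and all $K\ge1$,
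\begin{equation}
\frac1N\sum_{k:\,|\hat\varphi_x|^2>K}|\hat\varphi_x|^2\le C\Big(\frac{\ln^4L}K\Big)^{2\alpha},
\qquad\text{and hence}\qquad
\frac1N\sum_k|\hat\varphi_x|^{2+2\alpha}\le C(\ln L)^{4\alpha}.
\label{eq:moment}
\end{equation}
The first inequality is the tail bound of Theorem~\ref{thm:ent}.

By Jensen's inequality, the R\'enyi divergence
\begin{equation}
\Delta_q(x)=\frac1{q-1}\ln\frac1N\sum_k|\hat\varphi_x|^{2q}
\end{equation}
is nonnegative and nondecreasing in $q$. Thus (\ref{eq:moment}) implies $0\le\Delta_q\le4\ln\ln L+C$ for $0<q\le1+\alpha$. Eq.~(\ref{eq:ent}) now follows from
\begin{equation}
\langle\rho^{q-1}\rangle_\rho=\sum_xr^qe^{(q-1)\Delta_q},\qquad
S_1=S_1^r-\sum_xr\Delta_1 .
\end{equation}
These identities also give $S_q\le S_q^r$ for every $q>0$, and in particular $P\ge P^r$. The same argument with $\psi$ in place of $\varphi_x$ bounds the momentum entropy.

Finally, $|\hat\varphi_x|^2\le\|\varphi_x\|_1^2\le C(\sigma\ln L)^d$. Combined with (\ref{eq:moment}), this gives $N^{-1}\sum_k|\hat\varphi_x|^4\le L^{d/2-\alpha d/4}$, which implies the upper bound in (\ref{eq:ipr}). Theorem~\ref{thm:ent} is proved.

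\section{System size dependence}
\label{sec:size}

We now prove Theorem~\ref{thm:step}, starting with the simplest case.

\subsection{Localized regime}
\label{sec:loc}

By (L) and Markov's inequality, with probability tending to one we have $|\psi(x)\psi(y)|\le L^{2d+1}e^{-c|x-y|}$ for all $x$, $y$, and $E_\psi\in J$. Let $x_\psi$ be a site where $|\psi|$ is maximal, so that $|\psi(x_\psi)|\ge N^{-1/2}$. Then $\psi$ is negligible beyond the distance $\ln^2L$ from $x_\psi$.

It follows that $r(x)=[1+o(1)]\,g(x-x_\psi)^2$ up to a negligible error. Hence $S_q\le S^r_q=(d/2)\ln L+O(1)$ and $P\ge P^r=[1+o(1)]L^{-d/2}$. On the other hand, $\rho\le C\sigma^{-d}\|\psi\|_1^2\le CL^{-d/2}\ln^{2d}L$, and $S_q\ge-\ln\max\rho$. This proves part (a).

Three quarters of the Husimi weight lie at $|x-x_\psi|\le C\sigma$. By the Cauchy--Schwarz inequality, any set of Husimi weight at least $1/2$ therefore contributes at least $cL^{-d/2}$ to $P$, as claimed in Sec.~\ref{sec:res}.

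\subsection{Absolutely continuous spectrum}

We show that an eigenstate must maintain a polynomially large amplitude across a finite fraction of the system. Call a lattice plane $y_j=\text{const}$ empty if $|\psi|\le L^{-2d}$ on it. Call $\psi$ confined if, in each direction, any $\lfloor L/8\rfloor$ consecutive planes include two adjacent empty ones.

If $\psi$ is not confined, at least $L/20$ parallel planes each contain a site with $|\psi|>L^{-2d}$. Then $r\ge cL^{-4d}\sigma^{-d}$ on at least $cL\sigma^{d-1}$ sites, and
\begin{equation}
\sum_xr^q\ge c\,\sigma^{d(1-q)}L^{1/2-4dq}.
\end{equation}
Together with (\ref{eq:ent}) this gives (\ref{eq:ac}). It remains to show that confined states are rare.

Let $\delta=L^{-d-1/4}$. Minami's estimate \cite{minami} states that the number $n$ of levels in an interval of length $\epsilon$ obeys $\E\,n(n-1)\le C(N\epsilon)^2$. Hence the expected number of levels within $2\delta$ of another level is at most $CN^2\delta=o(N)$. Let $\mathcal C$ be the set of the remaining confined eigenstates with energy in $J$. Their intervals $I_\psi=[E_\psi-\delta,E_\psi+\delta]$ are disjoint and lie in $I$.

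Take the potential of $H$ to be that of $H_\infty$ in the box of side $L$ around the origin. Cut off $\psi\in\mathcal C$ between adjacent empty planes on all sides of the origin, at distances between $L/8$ and $L/4$. The resulting vector $\tilde\psi$ on $\mathbb Z^d$ satisfies $\tilde\psi(0)=\psi(0)$ and $\|(H_\infty-E_\psi)\tilde\psi\|^2\le CL^{-3d-1}$. Let $\mu_0$ be the spectral measure of $\delta_0$ for $H_\infty$. Splitting $\tilde\psi$ into its components with energy inside and outside $I_\psi$ gives
\begin{equation}
|\psi(0)|^2\le2\mu_0(I_\psi)+CL^{-3d-1}\delta^{-2}.
\end{equation}
By translation invariance,
\begin{equation}
\frac{\E|\mathcal C|}{N}=\E\sum_{\psi\in\mathcal C}|\psi(0)|^2
\le2\,\E\,\mu_0\Big(\bigcup_{\psi\in\mathcal C}I_\psi\Big)+CL^{-1/2}.
\end{equation}
The union has length at most $2L^{-1/4}$. By (AC) and dominated convergence, the right-hand side tends to zero. This proves part (b).

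\subsection{Diffusive regime in $d=3$}

We show that, on scales between $L^{1/2}$ and $L^{2/3}$, the weight of an eigenstate in a cube typically grows at least like the square of its side. Fix a small $\epsilon>0$ and a function $F\in C_c^\infty(I)$ with $0\le F\le1$ and $F=1$ on $J$.

First we transfer (D) to the finite system. Couple the potentials as above, and let $\phi^L_t=e^{-itH}F(H)\delta_0$. Let $\chi$ be a cutoff of slope $O(1/L)$ that equals one on $B_{L/8}(0)$ and vanishes outside $B_{L/4}(0)$. Polynomial approximation of $F$ gives $\|\phi_0^L-\chi\phi_0\|=o(1)$. By (D), $\E\||x|\phi_t\|^2\le C(1+t)$, and hence $\|[H_0,\chi]\phi_t\|_\E\le C\sqrt{1+t}/L^2$. Duhamel's formula then yields
\begin{equation}
\|\phi_t^L-\chi\phi_t\|_\E\le o(1)+C(1+t)^{3/2}/L^2=o(1)\qquad(0\le t\le L^{4/3-\epsilon}).
\label{eq:duhamel}
\end{equation}

Fix a large integer $M$. For $\sigma\le\ell\le L^{2/3-\epsilon}$ and a site $x'$, put
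\begin{equation}
B=B_{2\ell}(x'),\quad B^+=B_{(M-1)\ell}(x'),\quad T=M^{2-2\epsilon}\ell^2,\quad
A=\frac1T\int_0^Te^{-itH}F(H)1_BF(H)e^{itH}dt .
\end{equation}
Then $A\ge0$ and $\tr A\le|B|$. The second moment bound and (\ref{eq:duhamel}) give
\begin{equation}
\E\tr(1-1_{B^+})A\le C|B|M^{-2\epsilon}.
\label{eq:tail}
\end{equation}
Here and below, $C$ does not depend on $M$, and $L$ is large depending on $M$.

By the Gaussian limit in (D), the mean weight remaining in $B_{4\ell}(0)$ at time $s\ell^2$ is at most $C\min(1,s^{-3/2})+o(1)$ for each fixed $s$. The function $\min(1,s^{-3/2})$ is integrable. Applying this and (\ref{eq:duhamel}) with $F^2$ in place of $F$, we obtain by dominated convergence
\begin{equation}
\E\tr A^2\le\frac2T\int_0^T\E\|1_Be^{-itH}F(H)^21_B\|_{\rm HS}^2\,dt\le C|B|\frac{\ell^2}{T}=C|B|M^{-2+2\epsilon}.
\label{eq:hs}
\end{equation}

An eigenstate with energy in $J$ has $\|1_B\psi\|^2=\langle\psi,A\psi\rangle$, and therefore
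\begin{equation}
\|1_B\psi\|^2\le\|1_{B^+}\psi\|\,\|A\psi\|+\|A^{1/2}(1-1_{B^+})\psi\|\,\|A^{1/2}\psi\| .
\end{equation}
Let $\theta=M^{-2+4\epsilon}$, and let $\sum'$ run over those eigenstates with $\|1_B\psi\|^2\ge\theta\|1_{B^+}\psi\|^2$. The sum of $\|1_B\psi\|^2$ over all eigenstates is $|B|$. The Cauchy--Schwarz inequality, (\ref{eq:tail}), and (\ref{eq:hs}) thus give
\begin{equation}
\E\sum\nolimits'\|1_B\psi\|^2
\le\Big(\frac{|B|}{\theta}\,\E\tr A^2\Big)^{1/2}+\Big(|B|\,\E\tr(1-1_{B^+})A\Big)^{1/2}
\le C|B|M^{-\epsilon}.
\label{eq:scale}
\end{equation}

Call the scale $\ell$ bad for $(\psi,x)$ if $\|1_{B_\ell(x)}\psi\|^2\ge\theta\|1_{B_{M\ell}(x)}\psi\|^2$. In that case $\psi$ occurs in $\sum'$ for every $x'\in B_\ell(x)$. Summing (\ref{eq:scale}) over $x'$ and dividing by $N|B_\ell|$, we find
\begin{equation}
\frac1N\,\E\sum_{E_\psi\in J}\ \sum_{x:\ \ell\text{ is bad}}|\psi(x)|^2\le CM^{-\epsilon}.
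\label{eq:bad}
\end{equation}

We now accumulate the gains from successive scales, in the manner of local entropy averages \cite{hs}. Take $\ell_j=M^j\ell_0$ with $\ell_0=\lceil2\sigma\ln L\rceil$. The number of these scales below $L^{2/3-\epsilon}$ is $j_*=[1/6-\epsilon-o(1)]\ln L/\ln M$. By (\ref{eq:bad}) and Markov's inequality, at most $\epsilon j_*$ of them are bad, except for pairs $(\psi,x)$ of total weight at most $CM^{-\epsilon}/\epsilon$. For the other pairs,
\begin{equation}
\|1_{B_{\ell_0}(x)}\psi\|^2\le\theta^{(1-\epsilon)j_*}\le L^{-1/3+4\epsilon}.
\end{equation}
The final bound does not involve $M$. Letting first $L\to\infty$ and then $M\to\infty$ shows that it fails only on a weight $o(1)$.

A position distributed according to $r$ is obtained by drawing $x$ from $|\psi|^2$ and adding a displacement drawn from $g^2$. The displacement exceeds $\sigma\ln L$ with negligible probability. Hence $r\le C\sigma^{-3}L^{-1/3+4\epsilon}$ outside a weight $o(1)$. Theorem~\ref{thm:ent} with $K=L^\epsilon$ then gives $\rho\le CL^{-11/6+5\epsilon}$ outside a Husimi weight $o(1)$, for almost all eigenstates.

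Since $\epsilon$ is arbitrary, this is the first claim of part (c). Eq.~(\ref{eq:metal}) follows because $\rho\le1$ everywhere and $S_q\ge S_1$ for $q\le1$.

\section{Conclusions}
\label{sec:concl}

Any fixed amount of disorder spreads the eigenstates inside the band over momentum space, up to a logarithmic factor. The Wehrl entropy is then determined by the coarse-grained density to within $4\ln\ln L+O(1)$. These results are unconditional.

They also clarify the mechanism proposed in Ref.~\onlinecite{wobst}. The coupling of distant momenta distinguishes $d=1$ from $d\ge2$ when $W\to0$ at fixed $L$. When $L\to\infty$ at fixed $W$, the mixing of momenta is complete in every dimension and on both sides of the transition. It is needed to separate the metal from the clean crystal in phase space. The leading difference in entropy between metal and insulator comes entirely from real space.

Given the results of Refs.~\onlinecite{oai3,gao}, the ratio $S_1/\ln L$ in three dimensions tends to $3/2$ in the insulator and is asymptotically at least $11/6$ in the metal. A gap of the same kind appears for small R\'enyi index in every $d\ge3$.

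Three questions remain open. We expect the metallic value of $S_1/\ln L$ to be $d$. We have not shown that the full $L^{d/2}P$ tends to zero in the metal. Nor have we shown that the two regimes meet at a single critical disorder. By Theorem~\ref{thm:ent}, the first two would both follow from the real space estimate $P^r\le L^{-d+o(1)}$ at fixed disorder.

\end{document}
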